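\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
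\newcommand{\gen}{\mathbf{gen}}
\newcommand{\tO}{\widetilde O}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Bloch's conjecture for K3 surfaces]{A simpler proof of the Chen--Li theorem on Bloch's conjecture for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building on work of Li--Yu--Zhang, Chen and Li proved Bloch's conjecture for (anti-)symplectic derived autoequivalences of K3 surfaces in four cases, and deduced it for automorphisms of all projective K3 surfaces. We give a simpler proof of all four cases. By linear algebra, a stable isometry of the algebraic Mukai lattice reduces to a single matrix in some group $\Gamma_0(n)$. Dirichlet's theorem on primes is then the main tool for factoring this matrix into $(-2)$-reflections and transvections. The proof avoids Margulis's normal subgroup theorem, the congruence subgroup property, local generation and strong approximation for orthogonal groups, and Bridgeland stability.
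\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a complex projective K3 surface, with Picard number $\rho(S)$ and transcendental lattice $T(S)$. An autoequivalence $\Phi$ of $D^b(S)$ induces an isometry $\Phi^H$ of the Mukai lattice $\widetilde H(S,\Z)$ and an automorphism $\Phi^{\CH}$ of the group $\CH_0(S)_{\hom}$ of zero-cycles of degree zero. It is \emph{symplectic} if $\Phi^H$ is the identity on $H^{2,0}(S)$, or equivalently on $T(S)$, and \emph{anti-symplectic} if $\Phi^H$ is $-\id$ there. Bloch's conjecture on correspondences has the following special case.

\begin{conjecture}\label{conj}
If $\Phi$ is symplectic (resp.\ anti-symplectic), then $\Phi^{\CH}=\id$ (resp.\ $-\id$) on $\CH_0(S)_{\hom}$, with integral coefficients.
\end{conjecture}

\subsection{Earlier results and methods}

Voisin \cite{Voisin} and Huybrechts \cite{HuyFinite} settled symplectic automorphisms of finite order, and Du--Liu \cite{DL} those preserving an elliptic fibration. The results for general autoequivalences rest on the next theorem, as does this paper.

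\begin{theorem}[Huybrechts \cite{HuyChow}]\label{thm:huy}
Two autoequivalences of $D^b(S)$ that agree on $\widetilde H(S,\Z)$ agree on $\CH^*(S)$.
\end{theorem}

It turns the conjecture into a search for generators of the stable orthogonal group of $\widetilde{\NS}(S)=\Z\oplus\NS(S)\oplus\Z$. This search went through three stages.

\subsubsection*{1} Huybrechts \cite{HuySurvey} applied Kneser's theorem on generation by $(-2)$-reflections. This requires conditions on $\NS(S)$ at the primes $2$ and $3$.

\subsubsection*{2} Li--Yu--Zhang \cite{LYZ} allowed a larger set of generators, the reflective involutions, and treated $\rho(S)\geq3$. They control these involutions through Bridgeland moduli spaces and a twisted version of Theorem~\ref{thm:huy}. They obtain generation from a local decomposition theorem, strong approximation and the congruence subgroup property.

\subsubsection*{3} Chen--Li \cite{CL} carried that method over to anisotropic lattices of rank two, by adding Margulis's normal subgroup theorem and Serre's solution \cite{Serre} of the congruence subgroup problem for $\SL_2$. For the other lattices of rank at most two, they found criteria in terms of modular curves.

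\subsection{Main results}

For $d>0$ let $\Gamma_0^+(d)$ be generated by $\Gamma_0(d)$ and $w_d=\sm0{-1/\sqrt d}{\sqrt d}0$. As in \cite{CL}, write $\gen(d)$ and $\gen(d,a)$ for the genera of the compact modular curves of
\[
\Gamma_0^+(d)\qquad\text{and}\qquad\Gamma_0\bigl(d^2/\gcd(d,a)\bigr)\cap\Gamma_1(d).
\]
We give new proofs of the following two theorems.

\begin{theorem}[{\cite[Theorem~1.5]{CL}}]\label{thm:derived}
Conjecture~\ref{conj} holds for $S$ whenever $N=\NS(S)$ is of one of these types:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N$ has rank at least three;
\item $N$ is anisotropic of rank two;
\item $N\cong\langle2d\rangle$ with $\gen(d)=0$;
\item $N\cong\sm0dd{2a}$ with $d>0$, $a\in\Z$ and $\gen(d,a)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{CL}}]\label{thm:main}
On any complex projective K3 surface $S$, automorphisms that agree on $T(S)$ agree on $\CH_0(S)$. Symplectic automorphisms act on $\CH_0(S)_{\hom}$ by $\id$, and anti-symplectic ones by $-\id$.
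\end{theorem}

\subsection{The generation problem}

Both theorems come from a statement about lattices. It uses fewer kinds of generators than \cite{LYZ,CL}, and for each of them the action on zero-cycles is easy to compute. The terms are defined in \S\ref{ss:gens}.

\begin{theorem}\label{thm:generation}
Let $N$ be an even lattice of signature $(1,\rho-1)$ of one of the types \textup{(i)--(iv)}. Then $\tO^+(U\oplus N)$ is generated by $(-2)$-reflections and transvections.
\end{theorem}

Let $G$ be the quotient by the proposed generators. Types (i) and (ii) are handled together, in three steps.
\begin{enumerate}
\item Every element of $G$ is the image of one matrix in some $\Gamma_0(n)$ (Corollary~\ref{cor:reduction}). This is the main new step, and it replaces all local and approximation arguments.
\item A unit of a real quadratic field shows that the map $\Gamma_0(n)\to G$ is unchanged, on a small congruence subgroup, under conjugation by $\diag(h,h^{-1})$ (Proposition~\ref{prop:anisotropic}).
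\item This invariance and Dirichlet's theorem allow any matrix to be replaced by one that acts as a product of two reflections (Proposition~\ref{prop:criterion}).
\end{enumerate}
Steps (2) and (3) borrow classical ideas: the former is Serre's centrality argument \cite[\S2]{Serre}, and the latter adapts the symbols of Mennicke \cite{Mennicke} and Bass--Milnor--Serre \cite{BMS}. Both are proved here in full. The only inputs to the three steps are Dirichlet's theorem, quadratic reciprocity, Pell's equation and the simplicity of $\PSL_2$ over an infinite field. For types (iii) and (iv), the genus hypothesis takes the place of the unit, and for (iii) we also use Ogg's list of hyperelliptic modular curves.

\begin{remark}
The paper \cite{CL} also studies when reflective involutions generate, and shows the limits of the lattice method. We neither use nor reprove those results.
\end{remark}

\subsection*{Organization of the paper}
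Section~\ref{sec:lattices} passes from zero-cycles to lattices and carries out steps (1) and (3). Section~\ref{sec:two} contains step (2), types (i), (ii) and (iv), and Theorem~\ref{thm:main}. Type (iii) occupies Section~\ref{sec:one}.

\section{Isometries of lattices}\label{sec:lattices}

\subsection{Reflections and transvections}\label{ss:gens}

Let $N\neq0$ be a nondegenerate even lattice, with quadratic form $q(x)=(x,x)/2$, and let $U$ be the hyperbolic plane. We write the elements of $L=U\oplus N$ as triples $(r,x,s)\in\Z\oplus N\oplus\Z$, with
\[
q(r,x,s)=q(x)-rs,
\]
and we identify $x$ with $(0,x,0)$. An isometry $\gamma$ is \emph{stable} if $(\gamma-\id)L^\vee\subseteq L$. Stable isometries form the group $\tO(L)$. When $N$ has signature $(1,\rho-1)$, those preserving the orientation of positive planes form $\tO^+(L)$. We assume this signature throughout, except in Lemma~\ref{lem:reduction} and the formulas that it uses.

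\begin{definition}
A \emph{$(-2)$-reflection} is a map $s_\delta(v)=v+(v,\delta)\delta$ with $\delta\in L$ and $q(\delta)=-1$. A \emph{transvection} is an isometry of $L_\Q$ that fixes an isotropic vector $u\neq0$ and is the identity on $u^\perp/\Q u$. The $(-2)$-reflections and the stable transvections generate a normal subgroup $R(L)$ of $\tO^+(L)$. We put $G=\tO^+(L)/R(L)$.
\end{definition}

The basic examples are $\sigma=s_{(1,0,1)}\colon(r,x,s)\mapsto(-s,x,-r)$ and, for $y\in N_\Q$,
\begin{align*}
t_y(r,x,s)&=\bigl(r,\ x+ry,\ s+(x,y)+rq(y)\bigr),\\
t'_y(r,x,s)&=\bigl(r+(x,y)+sq(y),\ x+sy,\ s\bigr).
\end{align*}
These transvections are additive in $y$, and they are stable for $y\in N$.

The link with zero-cycles is as follows. The idea of moving an isotropic vector to the point class of a twisted K3 surface comes from \cite[\S3]{LYZ}.

\begin{proposition}\label{prop:chow}
If $G$ is trivial for $N=\NS(S)$, then Conjecture~\ref{conj} holds for $S$.
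\end{proposition}

\begin{proof}
The group $A=\CH_0(S)_{\hom}$ is torsion-free \cite{Roitman}, so we may work in $A_\Q$. The Chern character identifies $A_\Q$ with the numerically trivial classes in $K_0(S)_\Q$, compatibly with autoequivalences. Let $\mathcal B\subseteq O(L)$ be the group of isometries induced by symplectic autoequivalences that act trivially on $A$. We claim that $R(L)\subseteq\mathcal B$.

Tensoring with line bundles gives $t_y\in\mathcal B$ for $y\in N$. Each $\delta\in L$ with $q(\delta)=-1$ is the Mukai vector of a spherical object $\mathcal E$ (\cite{Kuleshov}; see \cite[\S2]{HuyChow}). Its spherical twist acts on $K_0(S)$ by $\xi\mapsto\xi-\chi(\mathcal E,\xi)[\mathcal E]$, so $s_\delta\in\mathcal B$.

Now let $\tau$ be a stable transvection, with $u\in L$ primitive. After conjugating by $\sigma$ and the $t_y$, and changing the sign of $u$, we may assume that $u$ has positive rank. For a generic polarization, the moduli space of stable sheaves with Mukai vector $u$ is a K3 surface $S'$, and the twisted universal sheaf gives an equivalence $\Theta\colon D^b(S',\alpha)\to D^b(S)$ \cite{Mukai,Caldararu,Yoshioka}. It induces a Hodge isometry $\widetilde H(S',B,\Z)\to\widetilde H(S,\Z)$ taking $(0,0,1)$ to $u$ \cite[\S4]{HS}. Here $B$ is a $B$-field for $\alpha$, and the source is $H^*(S',\Z)$ with period $(0,\omega,B\cdot\omega)$.

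Since $\tau$ is stable, it extends to $\widetilde H(S,\Z)$ by the identity on $T(S)$. Transported to $S'$, it fixes $(0,0,1)$ and is trivial on $(0,0,1)^\perp/\Z(0,0,1)$. It is therefore multiplication by $\exp(\lambda)$ for some $\lambda\in H^2(S',\Z)$. It fixes the period, so $\lambda\cdot\omega=0$ and $\lambda$ is the class of a line bundle $\mathcal L$. Thus $\Theta\circ(-\otimes\mathcal L)\circ\Theta^{-1}$ is symplectic and induces $\tau$.

To see that it is trivial on $A$, let $\xi\in K_0(S',\alpha)_\Q$ be numerically trivial and let $\mathcal V\neq0$ be an $\alpha$-twisted vector bundle. Then $\xi\otimes\mathcal V^\vee\in K_0(S')_\Q$ is numerically trivial. So it is a combination of points, and $-\otimes\mathcal L$ fixes it. As $[\mathcal V^\vee\otimes\mathcal V]$ is a unit of $K_0(S')_\Q$, we get $\xi\otimes\mathcal L=\xi$. This proves the claim.

If $\Phi$ is symplectic, then $\Phi^H|_L$ is stable because $\widetilde H(S,\Z)$ is unimodular, and it preserves the orientation by \cite{HMS}. Hence it lies in $\tO^+(L)=R(L)\subseteq\mathcal B$, and Theorem~\ref{thm:huy} gives $\Phi^{\CH}=\id$. If $\Phi$ is anti-symplectic, apply this to $\Phi[1]$.
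\end{proof}

\subsection{Reduction to a single matrix}

Let $\ell\in N$ with $n=q(\ell)\neq0$. Identify $(r,\lambda\ell,s)$ with the symmetric matrix
\begin{equation}\label{eq:sym}
M=\begin{pmatrix}r&n\lambda\\n\lambda&ns\end{pmatrix},\qquad\det M=-n\,q(r,\lambda\ell,s).
\end{equation}
Let $P\in\SL_2(\R)$ act on these vectors by $M\mapsto PMP^t$, and trivially on $\ell^\perp\subseteq N_\R$. This defines a homomorphism $\varphi_\ell$ into the identity component of $O(L_\R)$. For $P=\sm ab{nc}e$ and $k=(x,\ell)$, it reads
\begin{equation}\label{eq:phi}
\varphi_\ell(P)(r,x,s)=\bigl(a^2r+abk+nb^2s,\ x+(acr+bck+bes)\ell,\ nc^2r+cek+e^2s\bigr).
\end{equation}
Since $k\in\Z$ for $x\in N^\vee$, the group $\Gamma_0(n)$ acts by stable isometries. We have $\varphi_\ell\sm1b01=t'_{b\ell}$ and $\varphi_\ell\sm10{nc}1=t_{c\ell}$. By conjugation, every unipotent matrix in $\SL_2(\Q)$ acts as a transvection. Finally, if $ae-nb^2=1$, then $\delta=(a,b\ell,e)$ has $q(\delta)=-1$, and
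\begin{equation}\label{eq:reflection}
\varphi_\ell\begin{pmatrix}a&b\\nb&e\end{pmatrix}=s_\delta\,\sigma.
\end{equation}
Indeed, both sides send $(r,x,s)$ to $(-s,x,-r)+(ar+bk+es)\delta$.

Let $E$ be the group generated by all $t_y$ and $t'_y$ with $y\in N$. The next lemma is in the spirit of Eichler's criterion (see \cite[\S3]{GHS}), but needs only one hyperbolic plane. Its rank-one case is classical \cite[\S7]{Dolgachev}.

\begin{lemma}\label{lem:reduction}
Let $N\neq0$ be nondegenerate and even, of any signature. Every $\gamma\in\tO(L)$ lies in $E\,\varphi_\ell(P)\,o\,E$ for some primitive $\ell\in N$ with $n=q(\ell)\neq0$, some $P\in\Gamma_0(n)$ and some $o\in O(U)$.
\end{lemma}

\begin{proof}
Suppose first that $N=\Z\ell$, and put $x=\ell/2n\in N^\vee$. By stability, $\gamma x=(r,x+j\ell,s)$ with $r,j,s\in\Z$. The equality $q(\gamma x)=q(x)$ says that $j(1+nj)=rs$. A singular integral $2\times2$ matrix is an integral column times an integral row, so
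\[
\begin{pmatrix}j&r\\s&1+nj\end{pmatrix}=\begin{pmatrix}b\\e\end{pmatrix}\begin{pmatrix}c&a\end{pmatrix}.
\]
Then $P=\sm ab{nc}e$ lies in $\Gamma_0(n)$, and $\varphi_\ell(P)x=\gamma x$ by \eqref{eq:phi}. Hence $\varphi_\ell(P)^{-1}\gamma\in O(U)$.

Now let $N$ have rank at least two, and write $\gamma^{-1}(0,0,1)=(r,z,s)$, a primitive vector of $L$. Multiplying $\gamma$ on the right by elements of $E$, we can make $z$ primitive in $N$, in two moves. Write $z=je_1$ with $e_1,e_2$ part of a basis, and apply $t_{e_2}$. The result has the form $(r,j'e_1',s')$, where $j'=\gcd(j,r)$ and $e_1',e_2'$ is again part of a basis. It is primitive and $j'$ divides $r$, so $\gcd(j',s')=1$. Applying $t'_{e_2'}$ gives the primitive middle entry $j'e_1'+s'e_2'$.

With $z$ primitive, choose $x\in N^\vee$ such that $(x,z)=-1$ and $q(x)\neq0$. This is possible because a nonzero quadratic form cannot vanish on an affine hyperplane missing the origin. The first entry of $\gamma x$ is
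\[
-\bigl(\gamma x,(0,0,1)\bigr)=-(x,z)=1.
\]
By stability, its middle entry is $x+y$ with $y\in N$. So $t_{-y}\gamma x=(1,x,s'')$, and comparing values of $q$ gives $s''=0$. Since $t'_z(1,x,0)=(0,x,0)$, the isometry $\gamma'=t'_zt_{-y}\gamma$ fixes $x$.

The lattice $N'=N\cap x^\perp$ is nondegenerate and primitive of corank one, and $\gamma'$ preserves $L'=U\oplus N'=L\cap x^\perp$. Each $v'\in L'^\vee$ is congruent modulo $\Q x$ to some $v\in L^\vee$, so
\[
\gamma'v'-v'=\gamma'v-v\in L\cap x^\perp.
\]
Thus $\gamma'|_{L'}$ is stable, and by induction it factors as required. Each factor extends to $L$ by the same formula and fixes $x$, so the factorization holds on $L$.
\end{proof}

For $n=q(\ell)\neq0$, let
\[
f_\ell\colon\Gamma_0(n)\longrightarrow G
\]
be the homomorphism induced by $\varphi_\ell$. It kills $-I$, all unipotent matrices, and all matrices of the form \eqref{eq:reflection}.

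\begin{corollary}\label{cor:reduction}
Every element of $G$ equals $f_\ell(P)$ for some $\ell$ with $q(\ell)>0$. If $N$ has rank one, $\ell$ can be taken to be a generator.
\end{corollary}

\begin{proof}
The only elements of $O(U)$ that preserve the orientation are $\id$ and $\sigma$. So by Lemma~\ref{lem:reduction} each element of $G$ is some $f_\ell(P)$ with $\ell$ primitive. It remains to treat $n=q(\ell)<0$. Multiplying $P=\sm ab{nc}e$ on the right by $\sm10n1$ if needed, assume $a\neq0$. Factoring $P$ into lower triangular, diagonal and upper triangular matrices gives
\[
\varphi_\ell(P)=t_{c\ell/a}\;m_a\;t'_{b\ell/a},\qquad m_a(r,x,s)=(a^2r,x,a^{-2}s).
\]
Choose $y\in N$ so that $\ell_1=\ell+ay$ has $n_1=q(\ell_1)>0$. Since $n_1\equiv n\pmod a$, some $P_1\in\Gamma_0(n_1)$ also has first row $(a,b)$. The displayed formula gives $\varphi_{\ell_1}(P_1)=t_z\,\varphi_\ell(P)\,t'_{by}$ with $z\in N_\Q$. Then $t_z$ preserves $L$, so $z\in N$ and $f_{\ell_1}(P_1)=f_\ell(P)$.
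\end{proof}

\subsection{Congruence subgroups}

We use Dirichlet's theorem in the following form.

\begin{theorem}[{Dirichlet; see \cite[(A.10)]{BMS}}]\label{thm:dirichlet}
Let $\OO$ be $\Z$ or the ring of integers of a real quadratic field, and let $0\neq\mu\in\OO$. Each invertible class modulo $\mu$ contains generators of infinitely many prime ideals, with any prescribed signs at the real places.
\end{theorem}

\begin{lemma}\label{lem:primes}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\pi\in\OO$ be a prime element of positive odd norm $2k+1$, coprime to $\mu$. There is a prime element $\pi'\equiv\pi\pmod\mu$ such that $|\OO/\pi'|=2k'+1$ and $\gcd(k,k')=1$.
\item Let $b<0$ be an integer, $m\neq0$ a multiple of $b$, and $a$ an integer coprime to $m$. There is $a'\equiv a\pmod m$ such that $|a'|$ is prime and $b$ is a square modulo $a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
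(a) Choose $\pi'\equiv\pi\pmod{2k\mu}$ of negative norm. Then $|\OO/\pi'|=-\Nm\pi'\equiv-1\pmod{2k}$, so $k'\equiv-1\pmod k$.

(b) We may assume that $a$ is odd. By quadratic reciprocity, the Kronecker symbol $\chi=\left(\frac{4b}{\cdot}\right)$ is a character modulo $4|b|$, and $\chi(-1)=-1$ because $b<0$. Choose the sign with $\chi(\pm a)=1$, take a prime $p\equiv\pm a\pmod{4m}$, and put $a'=\pm p$.
\end{proof}

Write $\Gamma(m)\subseteq\SL_2(\Z)$ for the principal congruence subgroup, and put $D_h=\diag(h,h^{-1})$.

\begin{proposition}\label{prop:criterion}
Let $n=q(\ell)>0$. Suppose that for each integer $h\geq1$ there is a positive multiple $m$ of $nh^2$ with
\begin{equation}\label{eq:invariance}
f_\ell(D_hPD_h^{-1})=f_\ell(P)\qquad\text{for all }P\in\Gamma(m).
\end{equation}
Then $f_\ell$ is trivial. In particular, $f_\ell$ is trivial if it kills a principal congruence subgroup.
\end{proposition}

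\begin{proof}
Two matrices of $\Gamma_0(n)$ with the same first row $(a,b)$ differ by a unipotent factor. So they have the same image in $G$, which we denote by $[a,b]$. This symbol is defined whenever $\gcd(a,nb)=1$, and column operations give
\[
[a,b]=[a,b+a]=[a+nb,b].
\]
For $a$ coprime to $nh$, call $(a,h)$ \emph{good} if $[a,h^2b]=[a,b]$ for all $b$ coprime to $a$.

\smallskip\noindent\emph{Step 1: goodness depends only on $h$ and on $a$ modulo $nh^2$.}
Put $\nu=nh^2$. The matrices $P\in\Gamma_0(\nu)$ with $f_\ell(D_hPD_h^{-1})=f_\ell(P)$ form a subgroup $H$. A matrix with first row $(a,b)$ belongs to $H$ exactly when $[a,h^2b]=[a,b]$. So it suffices to show $\Gamma_1(\nu)\subseteq H$.

The group $H$ contains $\Gamma(m)$, $\sm1101$ and $\sm10\nu1$, and we follow the usual argument of Fricke and Wohlfahrt \cite{Wohlfahrt}. Given a matrix in $\Gamma_1(\nu)$, add a multiple of $a$ to $b$ to make $b$ coprime to $m$. Next add a multiple of $\nu b$ to $a$ to get $a\equiv1\pmod m$. Then add a multiple of $a$ to $b$ to get $b\equiv0\pmod m$. These column operations are right multiplications by elements of $H$, and the result is congruent modulo $m$ to a power of $\sm10\nu1$. So the given matrix lies in $H$.

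\smallskip\noindent\emph{Step 2: every pair $(a,h)$ is good.}
Choose a prime $p=2k+1\equiv a\pmod{nh^2}$. The pair $(p,h^k)$ is good because $h^{2k}\equiv1\pmod p$. Lemma~\ref{lem:primes}(a) gives $p'\equiv p\pmod{nh^{2k}}$ with $|p'|=2k'+1$ prime and $\gcd(k,k')=1$. By Step~1, $(p',h^k)$ is good. The nonzero squares modulo $p'$ form a group of order $k'$, so $h^2$ is a power of $h^{2k}$ modulo $p'$. Hence $(p',h)$ is good, and by Step~1 so is $(a,h)$.

\smallskip\noindent\emph{Step 3: every symbol $[a,b]$ is trivial.}
By column operations we may assume $b<0$. Lemma~\ref{lem:primes}(b) gives $a'\equiv a\pmod{nb}$ and $h\geq1$ with $b\equiv h^2\pmod{a'}$. By Step~2,
\[
[a,b]=[a',b]=[a',h^2]=[a',1].
\]
So $[a,b]$ depends only on $a$ modulo $n$. Applying Lemma~\ref{lem:primes}(b) to $-n$, we find $a''\equiv a\pmod n$ and $b''$ with $nb''^2\equiv-1\pmod{a''}$. Then $(a'',b'')$ is the first row of an integral matrix of the form \eqref{eq:reflection}, and $[a,b]=[a'',b'']=1$.

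\smallskip
Finally, if $f_\ell$ kills $\Gamma(m_0)$, both sides of \eqref{eq:invariance} are trivial for $m=m_0nh^2$.
\end{proof}

\subsection{Modular curves of genus zero}\label{ss:genus}

For types (iii) and (iv) we need the standard presentation of Fuchsian groups \cite[\S4.3]{Katok}. If a lattice in $\PSL_2(\R)$ has compactified quotient of genus zero, it is generated by elements $x_1,\dots,x_j$ with
\begin{equation}\label{eq:presentation}
x_1\cdots x_j=1.
\end{equation}
There is one $x_i$ for each cusp and each elliptic point of the quotient, and it generates the stabilizer of a point above it.

Suppose that $\Gamma\subseteq\SL_2(\Z)$ has finite index and genus zero, and that all its traces are congruent to $2$ modulo a fixed integer $\geq5$. Then the traces $-2,-1,0,1$ do not occur, so $\Gamma$ is generated by unipotent matrices. This applies to $\Gamma(3)$ and $\Gamma(4)$, since they have genus zero and traces in $\Gamma(m)$ are congruent to $2$ modulo $m^2$.

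\section{K3 surfaces of Picard number at least two}\label{sec:two}

\subsection{Anisotropic and higher rank cases}

Let $F$ be a real quadratic field with ring of integers $\OO$. For an integer $m\geq1$, let $\Gamma_F(m)\subseteq\SL_2(\OO)$ be the principal congruence subgroup, and let $V(m)$ be the subgroup generated by its unipotent elements. Both are normal in $\SL_2(\OO)$. We write $[Q,P]=QPQ^{-1}P^{-1}$. The following is a version of Serre's argument in \cite[\S2]{Serre}.

\begin{lemma}\label{lem:unit}
For every $Q\in\SL_2(F)$ and every $m$, there is an $m'$ such that $[Q,P]\in V(m)$ for all $P\in\Gamma_F(m')$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $Q$ that have this property for every $m$. Conjugation by a fixed element of $\SL_2(F)$ carries $\Gamma_F(m')$ into $\Gamma_F(m)$ when $m'$ is sufficiently divisible, and hence carries $V(m')$ into $V(m)$. The identities
\begin{gather*}
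[QQ',P]=Q[Q',P]Q^{-1}[Q,P],\qquad[Q^{-1},P]=Q^{-1}[Q,P]^{-1}Q,\\
[CQC^{-1},P]=C[Q,C^{-1}PC]C^{-1}
\end{gather*}
therefore show that $Z$ is a normal subgroup. Every proper normal subgroup of $\SL_2(F)$ lies in $\{\pm I\}$. So it suffices to take a unit $\varepsilon\neq\pm1$ of $\OO$ and show that conjugation by $D_\varepsilon$ is trivial on each $\Gamma_F(m)/V(m)$.

Consider the class of a matrix with first row $(\alpha,\beta)$. As before, it depends only on this row. It is unchanged when we alter $\beta$ modulo $m\alpha$, or $\alpha$ modulo $m\beta$. Conjugation by $D_\varepsilon^k$ replaces the row by $(\alpha,\varepsilon^{2k}\beta)$, so we may assume $\beta\neq0$. Since $m$ divides $\beta$, this conjugation fixes the class whenever $\varepsilon^{2k}\equiv1\pmod\alpha$.

By Theorem~\ref{thm:dirichlet}, we may take $\alpha$ to be a prime element of positive odd norm $2k+1$. Then $D_\varepsilon^k$ fixes the class, by Fermat's little theorem. By Lemma~\ref{lem:primes}(a) with $\mu=m\beta$, so does $D_\varepsilon^{k'}$ for some $k'$ coprime to $k$. Hence $D_\varepsilon$ fixes it.
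\end{proof}

\begin{proposition}\label{prop:anisotropic}
If $N$ is of type \textup{(i)} or \textup{(ii)}, then $G$ is trivial.
\end{proposition}

\begin{proof}
Let $n=q(\ell)>0$. There is $\ell'\in N_\Q$, orthogonal to $\ell$, for which $\Delta=-nq(\ell')$ is a positive nonsquare. For type (ii), this is anisotropy. For type (i), take two nonzero orthogonal vectors in the negative definite space $\ell^\perp$. If both give squares, rescale them so that both give $\Delta=1$; their sum then gives $\Delta=2$.

Put $F=\Q(\sqrt\Delta)$, with conjugation $\xi\mapsto\bar\xi$. Extend \eqref{eq:sym} by
\[
(r,\lambda\ell+\lambda'\ell',s)\longmapsto M=\begin{pmatrix}r&\xi\\\bar\xi&ns\end{pmatrix},\qquad\xi=n\lambda+\lambda'\sqrt\Delta .
\]
We still have $\det M=-nq$. Let $P\in\SL_2(F)$ act on these vectors by $M\mapsto PM\bar P^t$, and trivially on their orthogonal complement. This gives a homomorphism $\varphi\colon\SL_2(F)\to O(L_\Q)$ that agrees with $\varphi_\ell$ on $\SL_2(\Q)$. Upper triangular unipotent matrices act as maps $t'_y$, so all unipotent matrices act as transvections.

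The entries of $\varphi(P)-\id$ are rational polynomials without constant term in the coordinates of $P-I$. Hence $\varphi(\Gamma_F(m))\subseteq\tO(L)$ for some $m$, and then $\varphi(V(m))\subseteq R(L)$. Lemma~\ref{lem:unit} with $Q=D_h$ now gives the hypothesis of Proposition~\ref{prop:criterion}. So $f_\ell$ is trivial, and $G$ is trivial by Corollary~\ref{cor:reduction}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:derived} (i), (ii) and Theorem~\ref{thm:main}}

Types (i) and (ii) follow from Propositions~\ref{prop:anisotropic} and~\ref{prop:chow}. For such surfaces, this gives the last sentence of Theorem~\ref{thm:main}.

Otherwise $\NS(S)$ has rank one or is isotropic of rank two, and its orthogonal group is finite. We use standard facts from \cite[Chapter~15]{HuyBook}. Automorphisms act faithfully on $H^2(S,\Z)$, so a symplectic automorphism has finite order. It is then trivial, since a nontrivial one of finite order forces $\rho(S)\geq9$. An anti-symplectic automorphism $g$ is thus an involution. Its quotient $\pi\colon S\to S/g$ is a smooth rational or Enriques surface, and $\rho(S)\leq2$ excludes the latter. So $\id+g_*=\pi^*\pi_*$ vanishes on $\CH_0(S)_{\hom}$.

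Finally, let $S$ be arbitrary and let $g_1,g_2$ agree on $T(S)$. Then $g_1g_2^{-1}$ is symplectic, so it fixes $\CH_0(S)_{\hom}$ pointwise. It also fixes $c_2(S)$, which has degree $24$. As $\CH_0(S)$ is torsion-free, it acts trivially on $\CH_0(S)$.\qed

\subsection{Isotropic case}

The matrix model and the group $\Gamma$ below are taken from \cite[Proposition~3.2]{CL}. Proposition~\ref{prop:criterion} replaces the spin descent and local generation used there.

\begin{proposition}\label{prop:isotropic}
If $N$ is of type \textup{(iv)}, then $G$ is trivial.
\end{proposition}

\begin{proof}
In the given basis of $N$, send $(r,ie_1+je_2,s)$ to $\sm r{di+aj}js$. Then $q=-\det$, and
\[
L=\{X\in M_2(\Z):X_{12}\equiv aX_{21}\bmod d\},\qquad L^\vee=M_2(\Z)+\Z W,\qquad W=\tfrac1d\sm0{-a}10 .
\]
Let $\Gamma$ consist of the matrices $P=(p_{ij})\in\SL_2(\Z)$ with
\[
p_{11}\equiv p_{22}\equiv1,\qquad p_{12}\equiv ap_{21}\equiv0\pmod d.
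\]
It is conjugate under $\diag(d,1)$ to the group defining $\gen(d,a)$, so it has genus zero. By \S\ref{ss:genus}, it is generated by unipotent matrices if $d\geq5$. If $d\leq4$, it contains $\Gamma(3)$ or $\Gamma(4)$. In each case its unipotent elements generate a group containing $\Gamma(12d)$.

For $P\in\Gamma$, the isometry $X\mapsto PX$ is stable. Indeed, $(P-I)M_2(\Z)\subseteq L$ by the congruences, and
\[
(P-I)W=\frac1d\begin{pmatrix}p_{12}&-a(p_{11}-1)\\p_{22}-1&-ap_{21}\end{pmatrix}
\]
lies in $L$ because $a(p_{11}+p_{22}-2)=ap_{12}p_{21}-a(p_{11}-1)(p_{22}-1)$ is divisible by $d^2$. If $P$ is unipotent, this isometry is rationally conjugate to some $t'_y$, so it is a transvection. Since $\sigma(X)=-\operatorname{adj}X$, conjugation by $\sigma$ turns $X\mapsto PX$ into $X\mapsto PX$ with the factor moved to the right and inverted, that is, into $X\mapsto XP^{-1}$. So left and right multiplications by elements of $\Gamma(12d)$ lie in $R(L)$.

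Now let $\ell=\sm0\mu\nu0\in N$ with $n=\mu\nu>0$, and put $C_\mu=\diag(1,\mu)$. The map $X\mapsto C_\mu XC_\nu$ sends $(r,\lambda\ell,s)$ to the matrix \eqref{eq:sym}. It sends $\ell^\perp\subseteq N_\Q$ to skew-symmetric matrices, which are fixed by $M\mapsto PMP^t$. Hence
\[
\varphi_\ell(P)X=(C_\mu^{-1}PC_\mu)\,X\,(C_\nu P^tC_\nu^{-1}).
\]
For $P\in\Gamma(12dn)$, both outer factors lie in $\Gamma(12d)$. Thus $f_\ell$ kills $\Gamma(12dn)$. Proposition~\ref{prop:criterion} and Corollary~\ref{cor:reduction} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:derived} (iv)}

Combine Propositions~\ref{prop:isotropic} and~\ref{prop:chow}.\qed

\section{K3 surfaces of Picard number one}\label{sec:one}

\subsection{Elliptic points}

\begin{lemma}\label{lem:elliptic}
If $\gen(d)=0$, the classical modular curve $X_0(d)$ has at most two elliptic points of order two, and at most two of order three.
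\end{lemma}

\begin{proof}
The curve $X_0(d)$ has a map of degree at most two to $\mathbb P^1$, so it is rational, elliptic or hyperelliptic. By Ogg's classification \cite{Ogg}, this forces $d\leq50$ or $d\in\{59,71\}$. By \cite[Corollary~3.7.2]{DS}, the two numbers in question are at most
\[
\prod_{p\mid d}\Bigl(1+\Bigl(\frac{-4}p\Bigr)\Bigr)\qquad\text{and}\qquad\prod_{p\mid d}\Bigl(1+\Bigl(\frac{-3}p\Bigr)\Bigr).
\]
For one of these to exceed two, $d$ needs two prime factors congruent to $1$ modulo $4$, or two congruent to $1$ modulo $3$. Then $d$ is composite and at least $65$, which is excluded.
\end{proof}

\subsection{The stable orthogonal group}

\begin{proposition}\label{prop:rank-one}
If $N$ is of type \textup{(iii)}, then $G$ is trivial.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:reduction}, we must show that $f_\ell$ is trivial when $\ell$ generates $N$, so that $q(\ell)=d$. If $d\leq4$, then $f_\ell$ kills $\Gamma(3)$ or $\Gamma(4)$ by \S\ref{ss:genus}, and Proposition~\ref{prop:criterion} applies.

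Let $d\geq5$. Formula \eqref{eq:phi} gives $\varphi_\ell(w_d)=-\sigma$. Twisting $\varphi_\ell$ by the sign character of $\Gamma_0^+(d)/\Gamma_0(d)$, we extend $f_\ell$ to a homomorphism
\[
f\colon\Gamma_0^+(d)/\{\pm I\}\longrightarrow G,\qquad f(w_d)=1.
\]
Consider the generators $x_i$ of \eqref{eq:presentation}. Suppose that $x_i=Pw_d$ with $P=\sm ab{dc}e\in\Gamma_0(d)$. Its trace is $(b-c)\sqrt d$ and has absolute value at most two, so $b=c$. Then $f(x_i)=1$ by \eqref{eq:reflection}. A parabolic $x_i$ in $\Gamma_0(d)$ is unipotent up to sign, so it is killed too.

Each remaining $x_i$ is an elliptic element of $\Gamma_0(d)/\{\pm I\}$, of order two or three. It generates the full stabilizer of its fixed point in $\Gamma_0^+(d)/\{\pm I\}$. So the corresponding point of the quotient has two preimages in $X_0(d)$, both elliptic of that order. By Lemma~\ref{lem:elliptic}, at most one generator of each order remains. Relation \eqref{eq:presentation} thus becomes $g_2g_3=1$ in $G$, where $g_2^2=g_3^3=1$ and a missing generator contributes $1$. Hence $g_2=g_3=1$, and $f$ is trivial.
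\end{proof}

\subsection{Proof of Theorem~\ref{thm:generation} and Theorem~\ref{thm:derived} (iii)}

Propositions~\ref{prop:anisotropic}, \ref{prop:isotropic} and~\ref{prop:rank-one} together are Theorem~\ref{thm:generation}. The last of them and Proposition~\ref{prop:chow} give Theorem~\ref{thm:derived}~(iii).\qed

\end{document}
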